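# The exponent of the largest minimal blocking sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a minimal $t$-fold blocking set with respect to the $k$-subspaces of $\mathrm{PG}(n,q)$ has $O_n\big(q^n(t/q^k)^{1/2^{n-k}}\big)$ points. For fixed $n,k,t$, the exponent $n-k/2^{n-k}$ is attained in large characteristic, in particular over all large prime fields. For primes $p$ and every $1\le t\le p$, the largest minimal $t$-fold blocking set of $\mathrm{PG}(2,p)$ has size $t^{1/2}p^{3/2+o(1)}$.

## 1. Introduction

Let $1\le k<n$. A *$t$-fold blocking set* with respect to $k$-subspaces of $\mathrm{PG}(n,q)$ meets every $k$-subspace in at least $t$ points. It is *minimal* if no proper subset does so.

Call $S$ a *$(k,t)$-tangency set* if each point of $S$ lies in a $k$-subspace containing at most $t$ points of $S$. Minimal $t$-fold blocking sets are $(k,t)$-tangency sets.

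A *Nikodym set* in $\mathbb F_q^n$ contains, for every $x\in\mathbb F_q^n$, some line through $x$, except possibly for $x$ itself. Its complement is a $(1,1)$-tangency set.

### Previous results

**The plane.** Bruen and Thas [3] proved the upper bound $q^{3/2}+1$ for $t=1$. Bishnoi, Mattheus and Schillewaert [1] proved a bound of order $t^{1/2}q^{3/2}$ for all $t$. Their main open problem is the gap between this bound and the known examples when $q$ is not a square.

For $t=1$ and $q=p^h$ with $h\ge2$, there are examples of size $q^{1+1/h}+1$ [13]. For primes, Hunter, Pohoata, Verstraete and Zhang [10] obtained size $p^{1+c}$ for some $c>0$. Pohoata [12] constructed tangency sets of size $p^{3/2-\varepsilon}$, without the blocking property, for a positive proportion of primes.

**Higher dimensions.** For hyperplanes, the known upper bound has order $t^{1/2}q^{(n+1)/2}$ [1,4]. For $k<n-1$, the spectral method of [1] gives no nontrivial bound.

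Nikodym sets have density at least $2^{1-n}-o(1)$ by [5]. The Nikodym conjecture says that their density tends to $1$. This is known in bounded characteristic [9], and is listed as open in general in [6,10]. Chao and Yu [6] conjectured the bound $O(q^{n-1/n})$ for $(1,1)$-tangency sets, and proved it under a genericity assumption. Over prime fields, [10] gives examples of size $p^{n-O(1/\log n)}$.

### Results

Throughout, put
$$d=n-k,\qquad M=q^n\,(t/q^k)^{1/2^{d}}.$$

**Theorem 1.** For all $q,n,k,t$, a $(k,t)$-tangency set has at most $4n^2M$ points in $\mathbb F_q^n$, and at most $4n^2(n+1)M$ points in $\mathrm{PG}(n,q)$.

**Theorem 2.** Given $n$ and $\varepsilon>0$, there are $\eta>0$ and $p_0$ such that the following hold for $1\le k<n$ and $q=p^h$, whenever $p\ge p_0$ is prime and $h\le p^\eta$.

- **(a)** For every $1\le t\le q^k$, there is a $(k,t)$-tangency set in $\mathbb F_q^n$ of size at least $q^{-\varepsilon}M$.
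- **(b)** For every $1\le t\le\eta\log q$, there is a minimal $t$-fold blocking set with respect to $k$-subspaces of $\mathrm{PG}(n,q)$ of size at least $q^{-\varepsilon}M$.
- **(c)** Some Nikodym set in $\mathbb F_q^n$ omits at least $q^{n-2^{1-n}-\varepsilon}$ points.

**Theorem 3.** For every $\varepsilon>0$, every sufficiently large prime $p$ and every $1\le t\le p$, the plane $\mathrm{PG}(2,p)$ has a minimal $t$-fold blocking set of size at least $t^{1/2}p^{3/2-\varepsilon}$.

Thus, for fixed $n,k,t,h$ and $p\to\infty$, the largest minimal $t$-fold blocking set has size
$$q^{\,n-k/2^{n-k}+o(1)}.$$
Theorem 3 closes the gap in the main problem of [1] for prime orders, up to $p^{o(1)}$ and uniformly in $t$. The case $k=t=1$ gives the Nikodym conjecture with the optimal exponent, and refutes the Chao–Yu conjecture for $n\ge3$.

Some condition on the characteristic is necessary in Theorem 2. For $q=2^h$, the $2$-rank bound [2] limits $(n-1,1)$-tangency sets to $(n+1)^h+1$ points. For $n\ge3$ and $t>\eta\log q$, I prove sharpness only for tangency sets.

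### Credit

The use of the trace form of a totally real field is due to Pohoata [12], building on [10]. The restriction to spheres is Behrend's device. Multiplicities were applied to the Nikodym problem in [6].

I also recall an informal announcement, for which I cannot give a reference, of the Nikodym exponent $n-2^{1-n}$ and its sharpness over prime fields. Its upper bound cut down varieties using Hilbert functions, and Section 2 follows that idea. I therefore claim no priority for the Nikodym statements, or for the case $t=1$ of Theorem 3, which they imply by [10]. No proof below relies on that announcement.

To my knowledge, the following are new: the bound for general $k$ and $t$, its sharpness, the minimal blocking sets for $n\ge3$, and Theorem 3 for $t\ge2$.

## 2. Proof of Theorem 1

Work over $\overline{\mathbb F}_q$. Let $V\subseteq\mathbb A^n$ be an irreducible variety of dimension $j\ge1$ and degree $\Delta$, with coordinate ring $R$. Let $\mathrm{HF}(e)$ be the dimension of the image in $R$ of the polynomials of degree at most $e$. We use four standard facts.

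- $|V\cap\mathbb F_q^n|\le\Delta q^j$.
- (Bézout.) If $f$ is nonzero on $V$, the components of $V\cap\{f=0\}$ have dimension $j-1$ and total degree at most $\Delta\deg f$.
- (Chardin [7].) $\mathrm{HF}(e)\le\Delta\binom{e+j}{j}$.
- (Multiplicity Schwartz–Zippel [8].) The multiplicities of a nonzero $k$-variable polynomial $g$ at the points of $\mathbb F_q^k$ sum to at most $q^{k-1}\deg g$.

**Lemma 4.** Let $E\subseteq V\cap\mathbb F_q^n$ have size $\delta\Delta q^j>0$, and put $r=\lceil 3n^2/\delta\rceil$. There is a polynomial of degree at most $(r-1)q$ whose image in $R$ is nonzero and lies in $\mathfrak m_x^r$ for every $x\in(V\cap\mathbb F_q^n)\setminus E$.

*Proof.* Put $J_x=\dim R/\mathfrak m_x^r$, $D=(r-1)q$ and $D'=D+n(q-1)$.

The associated graded ring of $R$ at $x\in V$ has dimension $j$. By Noether normalization it contains a polynomial ring in $j$ linear forms. Hence
$$J_x\ge\binom{r-1+j}{j}\ge \frac{r^j}{j!}.\tag{1}$$

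By the Chinese remainder theorem, polynomials surject onto $\bigoplus_{x\in V\cap\mathbb F_q^n}R/\mathfrak m_x^r$. The polynomial ring is spanned by the products $\prod_i X_i^{a_i}(X_i^q-X_i)^{b_i}$ with all $a_i<q$. Those with $\sum b_i\ge r$ map to zero, and the others have degree at most $D'$. So
$$\sum_{x\in V\cap\mathbb F_q^n}J_x\le \mathrm{HF}(D').\tag{2}$$

Next, we have $(e+1)\mathrm{HF}(e+1)\le(e+n+1)\mathrm{HF}(e)$; compare [11]. Indeed, $\mathrm{HF}(e)$ counts the standard monomials of degree at most $e$ for a graded order. Homogenize them to degree $e$ with a variable $X_0$. The resulting family, over all $e$, is closed under division. Give the pair $(m,mX_i)$ a weight equal to the exponent of $X_i$ in $mX_i$. A monomial of degree $e+1$ has total downward weight $e+1$, and one of degree $e$ has total upward weight $e+n+1$. Double counting gives the inequality.

With Chardin's bound this yields $\mathrm{HF}(e+1)-\mathrm{HF}(e)\le n\Delta(e+j)^{j-1}/j!$. Since $\delta\le1$, we have $r\ge3n^2$. Therefore, using (1),
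$$\mathrm{HF}(D')-\mathrm{HF}(D)\le\frac{n^2\Delta q^j(r+n-1)^{j-1}}{j!}<\frac{3n^2\Delta q^jr^{j-1}}{j!}\le\sum_{x\in E}J_x .$$
By (2), $\sum_{x\notin E}J_x<\mathrm{HF}(D)$. The required polynomial exists by linear algebra. ∎

*Proof of Theorem 1.* The projective case follows from the affine one by using $n+1$ charts. Let $S\subseteq\mathbb F_q^n$ be a $(k,t)$-tangency set. We may assume $\tau=t/q^k<1$. For $x\in S$, choose a $k$-flat $F_x\ni x$ containing at most $t$ points of $S$, and regard it as a variety over $\overline{\mathbb F}_q$.

Put $S_V=\{x\in S:F_x\subseteq V\}$. We prove by induction on $j\ge k$ that
$$|S_V|\le4n^2\Delta q^j\tau^{1/2^{j-k}}.\tag{3}$$
The case $V=\mathbb A^n$ is the theorem.

If $j=k$ and $x\in S_V$, then $V=F_x$, so $|S_V|\le t$.

Let $j>k$ and write $|S_V|=\delta\Delta q^j$. We may assume $\delta>4n^2\tau$. Apply Lemma 4 with $E=S_V$ to obtain $f$. Here $r\le4n^2/\delta$, so $r\tau<1$.

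For $x\in S_V$, the restriction $f|_{F_x}$ has multiplicity at least $r$ at each rational point of $F_x$ outside $S$. These multiplicities sum to at least
$$r(1-\tau)q^k>(r-1)q^k\ge q^{k-1}\deg f.$$
Hence $f|_{F_x}=0$, and $F_x$ lies in a component of $V\cap\{f=0\}$. Bézout and induction give
$$\delta\Delta q^j\le4n^2\cdot\Delta(r-1)q\cdot q^{j-1}\tau^{1/2^{j-1-k}}.$$
Since $r-1<3n^2/\delta$, we get $\delta^2\le12n^4\tau^{1/2^{j-1-k}}$. This implies (3). ∎

## 3. Tools for the constructions

Given a family $\mathcal F$ of $k$-subspaces, call a point *light* if it lies on at most one member of $\mathcal F$.

**Lemma 5.** Suppose that a set $Z$, together with the light points, forms a $t$-fold blocking set. Then some minimal $t$-fold blocking set has size at least $\sum_{F\in\mathcal F}\max(0,t-|Z\cap F|)$.

*Proof.* Choose an inclusion-minimal set $P$ of light points such that $Z\cup P$ is $t$-fold blocking. Every minimal $t$-fold blocking subset of $Z\cup P$ contains $P$. Moreover, $|P|\ge\sum_F|P\cap F|$ and $|P\cap F|\ge t-|Z\cap F|$. ∎

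**Number fields.** Fix $N=2^e\ge16$. Adjoin to $\mathbb Q$ the square roots of the first $e+1$ primes. For large $p$, the Frobenius element at $p$ lies in a subgroup of order two of the Galois group. The fixed field $K$ of this subgroup is totally real of degree $N$, and $p$ splits completely in it. Only finitely many fields $K$ arise, so constants depending on $K$ depend only on $N$.

Let $\mathcal O$ be the ring of integers of $K$. Fix a prime $\mathfrak p$ over $p$, and write $\bar\alpha\in\mathbb F_p$ for reduction modulo $\mathfrak p$.

Embed $K$ in $\mathbb R^N$. Multiplication is then coordinatewise, and $\operatorname{Tr}$ and $\operatorname{Nm}$ are the sum and product of the coordinates. Real numbers are identified with constant vectors. Let $\|\cdot\|$ be the sup norm, and put
$$\mathcal O[R]=\{\alpha\in\mathcal O:\|\alpha\|\le R\},\qquad H=p^{1/N}.$$
Implied constants may depend on $n$ and $N$. We use the following standard facts.

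- **(K1)** Every nonzero $\alpha\in\mathfrak p$ has $\|\alpha\|\ge H$, since $p$ divides its norm. So a residue has at most one representative with $\|\alpha\|<H/2$. We call this its *lift*.
- **(K2)** For all $R>0$, we have $|\mathcal O[R]|\ge(c_0R)^N$, with a constant $0<c_0\le1$. The set $\mathcal O[R]$ has $\ll R^N$ nonzero elements and $\gg R^{N-1}$ elements of trace zero. Any cube of large side $R$ contains $\gg R^N$ elements of $\mathcal O$.
- **(K3)** A nonzero element of $\mathcal O[H^{O(1)}]$ has at most $H^{o(1)}$ divisors in $\mathcal O[H^{O(1)}]$. This follows from the divisor bound for ideals and Dirichlet's unit theorem.

## 4. Proof of Theorem 2

Assume $\varepsilon<1$ and put $m=khN$, so that $H^m=q^k$. Write $P\gtrsim Q$ if
$$P\ge H^{-C}(C'm)^{-Cm}Q$$
for some $C=C(n)$ and $C'=C'(n,N)$. Choose $N$ large, then $\eta$ small, then $p_0$ large. Each such inequality below then implies $P\ge q^{-\varepsilon/4}Q$.

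### 4.1 Digits

On $U=\mathcal O^{kh}$, let $u\cdot v\in\mathcal O$ be the dot product. Put $\langle u,v\rangle=\operatorname{Tr}(u\cdot v)$ and $|u|^2=\langle u,u\rangle$. This form is integral and positive definite, and $\|u\cdot v\|\le|u||v|$.

Let $\operatorname{tr}:\mathbb F_q\to\mathbb F_p$ be the trace. Reduce modulo $\mathfrak p$, and read each block of $h$ coordinates in a fixed basis of $\mathbb F_q/\mathbb F_p$, or in its trace-dual basis. This gives additive maps $\pi,\pi^*:U\to\mathbb F_q^k$ with
$$\operatorname{tr}\big(\pi^*(u)\cdot\pi(v)\big)=\overline{u\cdot v}.$$
Both are injective on $\{|v|<H/2\}$.

Put $R_0=\lceil\sqrt m\,t^{1/m}/c_0\rceil$. By (K2), at least $t$ vectors $e\in U$ have $|e|\le R_0$. Put $G=H/R_0$, so that $G^m\gtrsim q^k/t$.

If $G<2^{(d+3)2^d}$, then $t\gtrsim q^k$. This can happen only in (a), and then it suffices to take $t$ points on each of $q^d$ parallel flats. Otherwise, define positive integers
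$$R_i=\lfloor2^{-d-3}G^{1/2^i}\rfloor\quad(1\le i\le d),\qquad D_0=1,\qquad D_{i+1}=4R_iD_i.$$
For $1\le i\le d$ they satisfy
$$\sum_{j<i}D_jR_j<D_i/2,\qquad D_iR_i^2\le4^{i-d-3}R_0G\le H/64.\tag{4}$$

Consider tuples $(u_1,\dots,u_d)\in(\mathcal O^h)^d$ in which every coordinate of $u_i$ lies in $\mathcal O[R_i/\sqrt m]$. Their Gram matrices for the trace form have integer entries of absolute value at most $H$. Let $W_0$ be a largest class of tuples with a common Gram matrix.

Regard $W=W_0^k$ as a set of tuples $w=(w_1,\dots,w_d)\in U^d$. Then $|w_i|\le R_i$, the numbers $\langle w_i,w_j\rangle$ do not depend on $w$, and
$$|W|\gtrsim(R_1\cdots R_d)^m\gtrsim(q^k/t)^{1-2^{-d}}.$$

Suppose $w,w'\in W$, $w_i\ne w_i'$, $\sigma=\pm1$ and $|z|<D_i/2$. Since $|w_i|=|w_i'|$ and $|w_i-w_i'|\ge1$,
$$\sigma\langle w_i-w_i',\,\sigma D_iw_i+z\rangle\ge\tfrac12D_i|w_i-w_i'|^2-|w_i-w_i'||z|>0.\tag{5}$$

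### 4.2 The flats

Let $X=\{\alpha\in\mathcal O[H/4]:\operatorname{Tr}\alpha=0\}$, so that $|X|\gg p/H$. For $w\in W$ and $b\in\mathbb F_q^d$, define
$$F(w,b)=\{(y,x)\in\mathbb F_q^k\times\mathbb F_q^d:\ x_i=\pi^*(w_i)\cdot y+b_i\text{ for all }i\},$$
$$\rho_i(w,b)=\operatorname{tr}b_i+\sum_{j>i}D_j\,\overline{w_i\cdot w_j}.$$
Let $\mathcal F$ consist of the flats $F(w,b)$ with $\rho_i(w,b)\in\bar X$ for all $i$. Then
$$|\mathcal F|=|W|\,(|X|q/p)^d\gtrsim M/t.\tag{6}$$

**Lemma 6.** Every flat $F(w,b)$, whether or not it belongs to $\mathcal F$, has $t$ points that lie on no member of $\mathcal F\setminus\{F(w,b)\}$.

*Proof.* Write $\rho_i=\rho_i(w,b)$. Let $i_0$ be the largest index with $\rho_{i_0}\notin\bar X$, or $0$ if there is none. If $i_0\ge1$ and $\rho_{i_0}$ has a lift of negative trace, put $\sigma_{i_0}=-1$. Let all other signs $\sigma_i$ be $+1$.

For $|e|\le R_0$, put $v_i=e+\sum_{1\le j\le i}\sigma_jD_jw_j$. Consider the point of $F(w,b)$ with $y=\pi(v_d)$. Different $e$ give different points.

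Suppose $F(w',b')\in\mathcal F$ contains this point. We show by descending induction that $w_i'=w_i$ and $b_i'=b_i$ for all $i\ge\max(i_0,1)$. Assume this for larger indices. Taking traces of the two expressions for $x_i$ gives
$$\rho_i=\overline{\alpha-(w_i-w_i')\cdot v_i}\qquad\text{for some }\alpha\in X.$$
By (4), the element under the bar has sup norm at most $H/4+4D_iR_i^2<H/2$. It is therefore the lift of $\rho_i$, and its trace is $-\langle w_i-w_i',v_i\rangle$. Our choice of signs gives $\sigma_i\langle w_i-w_i',v_i\rangle\le0$. By (4) and (5), $w_i=w_i'$, and hence $b_i=b_i'$.

If $i_0\ge1$, this gives $\rho_{i_0}=\rho_{i_0}(w',b')\in\bar X$, a contradiction. If $i_0=0$, the two flats coincide. ∎

**Proof of (a).** Take $t$ such points on each member of $\mathcal F$. Each member contains exactly $t$ chosen points, and (6) gives the size. ∎

**Proof of (b).** Pass to projective closures, with coordinates $(y_0:y:x)$. Project from $\Pi=\{y_0=0,\ y=0\}$ onto $\mathrm{PG}(k,q)$. The fibres are copies of $\mathbb F_q^d$. A $k$-subspace disjoint from $\Pi$ is a graph $x=sy+by_0$, and meets every fibre once.

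Let $Z_0$ be the union of $t-1$ fibres over affine points. If the rows of $s$ are $\pi^*(w_i)$ for some $w\in W$, the graph has $t$ light points by Lemma 6. Otherwise, because $W=W_0^k$ is a product, there is a $j$ such that the $j$th column of $s$ is not the $j$th column of any member of $\mathcal F$. The point of the graph over the $j$th coordinate point at infinity is then light. The graph also has $t-1$ points in $Z_0$.

It remains to block the subspaces that meet $\Pi$. Those contained in $\Pi$ consist of light points.

For $1\le i\le\min(k,d)$, fix a $t$-subset of $\mathbb F_q^i$. Let $A_i\subseteq\mathbb F_q^d$ consist of the points whose projection onto some $i$ coordinates lies in this subset. Then $A_i$ has density at most $2^dtq^{-i}$, and it meets every affine $i$-flat in at least $t$ points. Fix an $i$-subspace $L_i$ of $\mathrm{PG}(k,q)$. Put an independent uniformly random translate of $A_i$ in each fibre over $L_i$. Let $Z_1$ be the union of all these translates, over all $i$.

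Suppose a $k$-subspace $F\not\subseteq\Pi$ meets $\Pi$ in dimension $i-1\ge0$. Its projection has dimension $k-i$, so it meets $L_i$. The fibre over a common point meets $F$ in an affine $i$-flat. Thus $|F\cap Z_1|\ge t$, and Lemma 5 applies to $Z=Z_0\cup Z_1$.

A member of $\mathcal F$ misses $Z_1$ with probability at least
$$\prod_i(1-2^dtq^{-i})^{2q^i}\ge\exp(-2^{d+2}nt)\ge q^{-\varepsilon/4},$$
provided $\eta$ is small. Such a member has exactly $t-1$ points in $Z$. For some outcome, Lemma 5 therefore gives size at least $q^{-\varepsilon/4}|\mathcal F|\ge q^{-\varepsilon}M$. ∎

**Proof of (c).** Take $k=t=1$ and put $v_i(w)=\sum_{1\le j\le i}D_jw_j$. By (4), the map $w\mapsto\pi(v_d(w))$ is injective. Let $Y$ be its image, and put
$$P=\{(y,x):y\in Y,\ \operatorname{tr}x_i\in\bar X\text{ for all }i\}.$$
Then $|P|=|\mathcal F|$. We show that the complement of $P$ is a Nikodym set.

Given $(y,x)$ with $y\notin Y$, use a line on which $y$ is constant.

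Now let $y=\pi(v_d(w))$. Put $\sigma_i=-1$ if $\operatorname{tr}x_i$ has a lift of positive trace, and $\sigma_i=1$ otherwise. Use the line $x_i'=x_i+\sigma_i\pi^*(w_i)(y'-y)$.

Suppose this line meets $P$ at $y'=\pi(v_d(w'))$ with $w'\ne w$. Let $i$ be the largest index with $w_i'\ne w_i$. By (4), $\operatorname{tr}x_i$ has the lift $\alpha+\sigma_iw_i\cdot(v_i(w)-v_i(w'))$ for some $\alpha\in X$. Since the Gram matrices agree, its trace is $\sigma_i\langle w_i'-w_i,v_i(w')\rangle$. By (5), this is nonzero with sign $\sigma_i$, contradicting the choice of $\sigma_i$. ∎

## 5. Proof of Theorem 3

Fix $N\ge9/\varepsilon$. We find a minimal $t$-fold blocking set of size at least $t^{1/2}p^{3/2}H^{-9}$. All estimates are uniform in $t$ as $p\to\infty$.

### 5.1 Extreme values of $t$

Counting incidences shows that every $t$-fold blocking set has at least $tp$ points. This suffices if $t\ge p/H^5$.

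If $t\le H^3$, use Section 4 with $n=2$ and $k=h=1$. The lines of $\mathcal F$ have slopes in $\bar W$ and intercepts in $\bar X$, where $(p/t)^{1/2}/H\ll|W|\ll p^{1/2}$. Let $Z$ be the union of $t-1$ lines with a common slope $s_0\in\bar W$.

Lines with slope in $\bar W$ have $t$ light points by Lemma 6. The line at infinity also has $t$ light points. Every other line has $t-1$ affine points in $Z$ and a light point at infinity. Lemma 5 gives size at least
$$(|W|-1)|X|\gg t^{-1/2}p^{3/2}H^{-2}\ge t^{1/2}p^{3/2}H^{-5}.$$

### 5.2 Set-up for $H^3\le t\le p/H^5$

The plan is to take for $\mathcal F$ lines of small height on which a certain quadratic function is nearly constant. A random set will supply slightly fewer than $t$ points to each of these lines. The shortfall will be made up almost entirely by light points.

With $C_1$ a large constant, put
$$T=C_1t^{1/N},\quad L=H^{2/N},\quad B=(H/T)^{1/2},\quad A=B/L,\quad \mathcal N=(A^3T)^N.$$
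Then $A,T,L\to\infty$, and
$$TB^2=H,\qquad ABT=H/L,\qquad A^2T=H/L^2,\qquad t\mathcal N\asymp t^{1/2}p^{3/2}H^{-6}.$$

Call $(a,b,c)\in\mathcal O^3$ *short* if $a\ne0$, $\|a\|,\|b\|\le C_2A$ and $\|c\|\le C_2AT$. The constant $C_2\ge2$ is fixed in Lemma 7. Such a triple represents the *short line* $\bar ax=\bar by+\bar cz$.

By (K1), applied to $2\times2$ minors, two short triples represent the same line exactly when they are proportional over $K$. So a short line $\ell$ has well-defined parameters
$$\sigma=b/a,\qquad\beta=c/(aT)$$
in $\mathbb R^N$. Call $\ell$ *central* if $\|\sigma\|,\|\beta\|\le60$. Let $\mu(\ell)$ be the number of short triples representing $\ell$.

Let $\mathcal F_0$ be the set of lines represented by triples with
$$a\in[A,2A]^N,\qquad\|b\|\le A,\qquad\|c\|\le AT.\tag{7}$$
These lines have $\|\sigma\|,\|\beta\|\le1$.

By (K3), the equation $ab'=a'b$ has at most $A^{2N}H^{o(1)}$ solutions in this range with $b,b'\ne0$. By Cauchy–Schwarz, there are at least $A^{2N}H^{-o(1)}$ ratios $b/a$. Varying $c$ gives
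$$|\mathcal F_0|\ge\mathcal NH^{-o(1)}.\tag{8}$$

For $\theta\in[0,1]^N$, to be chosen later, put
$$\Phi(\ell)=\operatorname{Tr}\beta+\tfrac12|\sigma-\theta|^2,$$
where $|\cdot|$ is the Euclidean norm. On $\mathcal F_0$, its values lie in $[-N,3N]$.

### 5.3 Lines that are not short

**Lemma 7.** If $C_2$ is large enough, every line $\ell$ that is not short has $t$ points lying on no line of $\mathcal F_0$.

*Proof.* Put $Y=H/(100A)$, and use the norm $\max(\|x\|,\|y\|,T\|z\|)/Y$ on $(\mathbb R^N)^3$.

Suppose $(x,y,z)\in\mathcal O^3$ is within distance $1$ of $(10Y,0,0)$. For each triple (7), every coordinate of $ax-by-cz$ lies in $[7AY,24AY]\subset(0,H)$. So $(x,y,z)$ reduces to a point on no line of $\mathcal F_0$.

First suppose that $\ell$ contains $(1:0:0)$. Since $(Y^2/T)^N\gg L^Np$, pigeonholing gives a nonzero $(y,z)\in\mathcal O[Y]\times\mathcal O[Y/T]$ whose reduction satisfies the equation of $\ell$. Letting $x$ range within $Y$ of $10Y$ gives $\gg Y^N$ suitable points, which is more than $t$.

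Otherwise, let $\Gamma\subset\mathcal O^3$ be the submodule of index $p$ defined by the equation of $\ell$. We claim that its covering radius is at most $1/8$.

If not, the transference theorem of the geometry of numbers gives a nonzero vector $\xi$ in the trace-dual lattice with $\|\xi_1\|,\|\xi_2\|\ll1/Y$ and $\|\xi_3\|\ll T/Y$. We have $\xi\cdot\Gamma\subseteq\mathfrak d^{-1}$, where $\mathfrak d$ is the different. By Minkowski's theorem, choose a nonzero $\varpi\in\mathfrak{dp}$ with $\|\varpi\|\ll H$. Then $u=\varpi\xi$ satisfies $u\cdot\Gamma\subseteq\mathfrak p$. It is integral, because $\mathfrak p\mathcal O^3\subseteq\Gamma$. Its entries have sizes $O(A),O(A),O(AT)$, so $\bar u\ne0$, and $\bar u$ is an equation of $\ell$. Its first entry is nonzero because $(1:0:0)\notin\ell$. For large $C_2$ this makes $\ell$ short, a contradiction.

Choose $v_0\in\Gamma$ within distance $1/8$ of $(10Y,0,Y/(4T))$. Its last entry is nonzero modulo $\mathfrak p$. By pigeonholing, $\Gamma$ has $\gg Y^{2N}/p\gg(L^2T)^N$ vectors $(x,y,0)$ of norm at most $1/2$. Adding these to $v_0$ gives more than $t$ distinct suitable points. ∎

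### 5.4 A set that detects $\Phi$

**Lemma 8.** There is a constant $\gamma>0$ such that, for all $\theta\in[0,1]^N$ and $\varphi\in[-N,3N]$, some point set $Z$ satisfies the following.

1. $|Z\cap\ell|\ge t$ for every short line $\ell$ that is non-central or has $\Phi(\ell)\le\varphi-1/H$.
2. $|Z\cap\ell|\le t-\gamma t/(2H)$ for every $\ell\in\mathcal F_0$ with $\Phi(\ell)\ge\varphi$.

*Proof.* Choose $2t$ triples $(y_1,y_2,y_3)\in\mathcal O^3$, with all $6t$ entries distinct, such that $\eta_j=y_j/T\in[2j,2j+1]^N$. This is possible for large $C_1$. The entries remain distinct modulo $\mathfrak p$.

Fix one triple. A short line meets the line $y=\bar y_jz$ in one affine point. Label that point by $\xi_j=\sigma\eta_j+\beta$. The label does not depend on which short line through the point is used, by (K1) and the bound
$$\|a'(by_j+c)-a(b'y_j+c')\|\ll A^2T=o(H).$$

There are polynomials $f_1,f_2,f_3$ on $\mathbb R^N$, of degree at most two and with bounded coefficients, such that
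$$f_1(\xi_1)+f_2(\xi_2)+f_3(\xi_3)=\Phi-\varphi+\frac1{2H}$$
identically in $\sigma,\beta$. Indeed, in each coordinate, $\sigma$ and $\beta$ are linear combinations of $\xi_1,\xi_2$, and $\sigma^2$ is the second divided difference of the $\xi_j^2$ at the nodes $\eta_j$.

Choose $0<\gamma<1$ so that $|\gamma f_j(\xi)|\le1/6$ whenever $\|\xi\|\le8$. Put the labelled points in $Z$ independently. Use probability $1/6-\gamma f_j(\xi_j)$ if $\|\xi_j\|\le8$, and probability $1$ otherwise.

Suppose all three labels on a short line have sup norm at most $8$. Then $\|\sigma\|\le16$ and $\|\beta\|\le56$, so the line is central. The triple contributes
$$\tfrac12-\gamma\big(\Phi-\varphi+\tfrac1{2H}\big)$$
to the expectation of $|Z\cap\ell|$. This case always holds on $\mathcal F_0$. In the other case, the triple contributes at least $1$.

The expectation of $|Z\cap\ell|$ is therefore at least $t+\gamma t/H$ in case 1, and at most $t-\gamma t/H$ in case 2. By Hoeffding's inequality, a deviation of $\gamma t/(2H)$ has probability at most $2\exp(-\gamma^2t/(12H^2))$. Since $t\ge H^3$, a union bound over all lines completes the proof. ∎

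### 5.5 Nearly private points on central lines

For a central line $\ell$, a *conflict* at a point $P\in\ell$ is a line $\ell'\in\mathcal F_0\setminus\{\ell\}$ through $P$ with $\Phi(\ell')\le\Phi(\ell)+2/H$.

**Lemma 9.** For some $\theta$, one can choose a $t$-subset $Q(\ell)$ of each central line $\ell$ so that the number of conflicts, summed over all $\ell$ and all $P\in Q(\ell)$, is at most $t\mathcal NH^{-4+o(1)}$.

*Proof.* **Step 1: lattices.** For a short line with $\|\sigma\|\le60$, put
$$\Lambda=\{(y,z)\in\mathcal O^2:(by+cz)/a\in\mathcal O\},\qquad\omega=T(\sigma-\theta).$$
The module $\Lambda$ depends only on the line. It contains $a\mathcal O^2$, and its index $I$ in $\mathcal O^2$ is at most $|\operatorname{Nm}a|\ll A^N$. For $r>0$, define
$$\nu_r(y,z)=\max\left(\frac{\|y-\omega z\|}{rTB},\frac{\|z\|}{B}\right),\qquad\kappa=\frac{I^{1/N}}{rH}.$$
For $K$-independent $v,v'\in\Lambda$, we have
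$$\|\det(v,v')\|\le2rH\,\nu_r(v)\nu_r(v'),\qquad|\operatorname{Nm}\det(v,v')|=I\cdot[\Lambda:\mathcal Ov+\mathcal Ov'].\tag{9}$$

Let $e_1$ be a shortest nonzero vector of $\Lambda$ for $\nu_r$. Let $e_2$ be a shortest vector outside $Ke_1$, and put $\lambda_i=\nu_r(e_i)$. Multiplying by an integral basis shows that the first $N$ successive minima of $\Lambda$ are $\asymp\lambda_1$, and the last $N$ are $\asymp\lambda_2$. Minkowski's second theorem gives
$$\lambda_1\lambda_2\asymp\kappa.\tag{10}$$

Put $r_0=1/B$. Let $r(\ell)$ be the least $r\in\{r_0,2r_0,4r_0,\dots\}$ with $\lambda_2\le1$. The vectors $(a,0)$ and $(0,a)$ show that $r(\ell)\ll1/L$.

**Step 2: choice of $\theta$.** We show that some $\theta$ satisfies
$$\sum_{\ell\text{ central}}\mu(\ell)\,\big(r(\ell)/r_0\big)^N\ll\mathcal N.\tag{11}$$

Fix $a,b,c,r$, and temporarily let $\omega$ range over $\mathbb R^N$. Let $E(c)$ be the set of $\omega$ for which $\lambda_2>1$. For such $\omega$, (10) gives a nonzero $(y,z)\in\Lambda$ with
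$$\|z\|\le C\kappa B,\qquad\|y-\omega z\|\le C\kappa rTB\ll1/L.$$
Here $z\ne0$, since otherwise $\|y\|<1$ forces $y=0$.

For $\xi\in K$, let $E_\xi$ be the set of $\omega$ admitting such a vector with $y/z=\xi$. Dilate $E_\xi$ about $\xi$ by the factor $1/(4C^2\kappa)$. These dilates are pairwise disjoint. Indeed, a common point $\omega'$ would give independent vectors with
$$\|yz'-y'z\|=\|(y-\omega'z)z'-(y'-\omega'z')z\|\le\tfrac12\kappa rH=\tfrac12I^{1/N},$$
contrary to (9).

Only finitely many $z$ occur, so $E_\xi$ and its dilate lie within a distance of $\xi$ bounded independently of $\xi$. Comparing volumes in large cubes shows that $E(c)$ has upper density
$$\ll\kappa^N\ll\big(r_0/(rLT)\big)^N.$$

The set $E(c)$ depends only on $c$ modulo $a$. For $j\in\mathcal O$, the shear $(y,z)\mapsto(y+jz,z)$ gives $E(c-bj)=E(c)+j$. Hence the proportion of classes $c$ with $\omega\in E(c)$ is an $\mathcal O$-periodic function of $\omega$. Its average over any cube of side $T$ is therefore $\ll(r_0/(rLT))^N$.

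For uniform $\theta$, the vector $\omega=T(b/a-\theta)$ is uniform in such a cube. Sum over the $O(\log H)$ possible values of $r$. Averaging over $\theta$ and over $c$ modulo $a$, we obtain
$$\mathbb E\,\big(r(\ell)/r_0\big)^N\ll1+(LT)^{-N}\log H\ll1.$$

Distinct elements of one class modulo $a$ are at distance at least $|\operatorname{Nm}a|^{1/N}$. So each class has $\ll(AT)^N/|\operatorname{Nm}a|$ elements in $\mathcal O[C_2AT]$. Summing over $c$, and then over the $O(A^{2N})$ pairs $(a,b)$ with $\|b/a\|\le60$, proves (11) on average over $\theta$. Fix a $\theta$ for which (11) holds.

**Step 3: candidate points.** Fix a central line $\ell$ and a short triple representing it. Put $r=r(\ell)$. Then $H^{-O(1)}\le\lambda_1\le\lambda_2\le1$ and $\kappa\ll1/(LT)$.

Let $C_3$ be a large constant. A *candidate* is a vector $v=\alpha_1e_1+\alpha_2e_2$, with $\alpha_1,\alpha_2\in\mathcal O\setminus\{0\}$, within $\nu_r$-distance $C_3$ of $2C_3B(\omega,1)$.

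The lattice $\mathcal Oe_1+\mathcal Oe_2$ has bounded covering radius. Start at a lattice point nearest to $2C_3B(\omega,1)$, and vary its $i$th coefficient by $\mathcal O[1/\lambda_i]$. This gives $\gg\kappa^{-N}$ candidates. Each candidate $(y,z)$ satisfies
$$z\in[C_3B,3C_3B]^N,\qquad\|y/(Tz)-(\sigma-\theta)\|\le r.\tag{12}$$
It gives the point $(\bar x:\bar y:\bar z)\in\ell$, where $x=(by+cz)/a=\sigma y+T\beta z$.

By (9) and (10), the index $m_0=[\Lambda:\mathcal Oe_1+\mathcal Oe_2]$ is bounded, and every coordinate of $\det(e_1,e_2)$ has absolute value $\asymp I^{1/N}$. By Cramer's rule, every $v'\in\Lambda$ satisfies
$$m_0v'=\alpha_1'e_1+\alpha_2'e_2,\qquad\alpha_i'\in\mathcal O,\qquad\|\alpha_i'\|\ll\nu_r(v')/\lambda_i.$$

If $v'\ne0$ is proportional to a candidate $v$, then $\alpha_1\alpha_2'=\alpha_1'\alpha_2\ne0$. Choose $\alpha_1$ and $\alpha_2'$ first, and apply (K2) and (K3). For $0<\rho\le H^{O(1)}$, this gives
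$$\#\{(v,v'):v\text{ a candidate},\ 0\ne v'\in\Lambda\cap Kv,\ \nu_r(v')\le\rho\}\le\rho^N\kappa^{-N}H^{o(1)}.\tag{13}$$

Take $\rho=3C_3$ and apply Cauchy–Schwarz. The candidates have at least $\kappa^{-N}H^{-o(1)}$ distinct ratios $y/z$. These remain distinct modulo $\mathfrak p$, because (9) bounds the relevant determinants by $O(rH)=o(H)$. Thus there are at least $\kappa^{-N}H^{-o(1)}\ge t$ distinct candidate points.

**Step 4: conflicts.** Let $\ell'$ be a conflict at the point given by a candidate $v=(y,z)$. Represent $\ell'$ by a triple $(a',b',c')$ satisfying (7). Since $\|a'x-b'y-c'z\|\ll ABT=o(H)$, this element is zero.

Put $\eta=y/(Tz)$. Then $\sigma\eta+\beta=\sigma'\eta+\beta'$. Taking traces and completing squares gives
$$\Phi(\ell)-\tfrac12|\sigma-\theta-\eta|^2=\Phi(\ell')-\tfrac12|\sigma'-\theta-\eta|^2.$$
Now use (12), the definition of a conflict, and $1/H\le r_0^2$. They give $\|\sigma'-\sigma\|\ll r$.

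Consider
$$v'=(y',z')=(a'c-ac',\ ab'-a'b).$$
It is nonzero because $\ell'\ne\ell$. It lies in $\Lambda$ because $by'+cz'=a(b'c-bc')$. It equals $(z'/z)v$, because $(x,y,z)$ satisfies both line equations over $K$. Since $z'=aa'(\sigma'-\sigma)$,
$$\nu_r(v')\ll A^2r/B=(r/r_0)L^{-2}.$$

Two triples (7) giving the same $v'$ differ by zero or by a short triple representing $\ell$. So each $v'$ arises from at most $2\mu(\ell)$ lines $\ell'$. By (13) and $L^{2N}=H^4$, the number of conflicts at all candidate points of $\ell$ is at most
$$\mu(\ell)(r/r_0)^N\kappa^{-N}H^{-4+o(1)}.$$

Let $Q(\ell)$ consist of the $t$ candidate points with the fewest conflicts. They have at most $t\mu(\ell)(r/r_0)^NH^{-4+o(1)}$ conflicts in total. Summing with (11) proves the lemma. ∎

### 5.6 Conclusion

Take $\theta$ from Lemma 9. By (8) and pigeonholing, there is $\varphi\in[-N,3N]$ such that
$$\mathcal F=\{\ell\in\mathcal F_0:\varphi\le\Phi(\ell)\le\varphi+1/H\}$$
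has at least $\mathcal NH^{-1-o(1)}$ members. Take $Z$ from Lemma 8.

Let $Q$ be the union of the sets $Q(\ell)$ over central lines with $\Phi(\ell)>\varphi-1/H$. Let $Q'$ consist of the points of $Q$ that are not light for $\mathcal F$. A point of such a set $Q(\ell)$ lying on $j\ge2$ members of $\mathcal F$ has at least $j-1\ge j/2$ conflicts. Hence
$$\sum_{F\in\mathcal F}|Q'\cap F|\le t\mathcal NH^{-4+o(1)}.$$

The set $Z\cup Q'$, together with the light points, is $t$-fold blocking:

- Lines that are not short have $t$ light points, by Lemma 7.
- Central lines with $\Phi(\ell)>\varphi-1/H$ contain $Q(\ell)$.
- All other short lines have $t$ points in $Z$, by Lemma 8.

By Lemma 5, there is a minimal $t$-fold blocking set of size at least
$$\frac{\gamma t}{2H}|\mathcal F|-t\mathcal NH^{-4+o(1)}\ge t\mathcal NH^{-2-o(1)}=t^{1/2}p^{3/2}H^{-8-o(1)}.$$
This proves Theorem 3. ∎

## References

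1. A. Bishnoi, S. Mattheus, J. Schillewaert, *Minimal multiple blocking sets*, arXiv:1703.07843.
2. A. Blokhuis, G. E. Moorhouse, *Some $p$-ranks related to orthogonal spaces*, J. Algebraic Combin. 4 (1995), 295–316.
3. A. A. Bruen, J. A. Thas, *Blocking sets*, Geom. Dedicata 6 (1977), 193–203.
4. A. A. Bruen, J. A. Thas, *Hyperplane coverings and blocking sets*, Math. Z. 181 (1982), 407–409.
5. B. Bukh, T.-W. Chao, *Sharp density bounds on the finite field Kakeya problem*, Discrete Analysis 2021:26.
6. T.-W. Chao, H.-H. H. Yu, *Finite field Nikodym problem for spread line sets*, arXiv:2601.20851.
7. M. Chardin, *Une majoration de la fonction de Hilbert et ses conséquences pour l'interpolation algébrique*, Bull. Soc. Math. France 117 (1989), 305–318.
8. Z. Dvir, S. Kopparty, S. Saraf, M. Sudan, *Extensions to the method of multiplicities, with applications to Kakeya sets and mergers*, SIAM J. Comput. 42 (2013), 2305–2328.
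9. A. Guo, S. Kopparty, M. Sudan, *New affine-invariant codes from lifting*, arXiv:1208.5413.
10. Z. Hunter, C. Pohoata, J. Verstraete, S. Zhang, *Large point-line matchings and small Nikodym sets*, arXiv:2601.19879.
11. Z. Nie, A. Y. Wang, *Hilbert functions and the finite degree Zariski closure in finite field combinatorial geometry*, arXiv:1402.3018.
12. C. Pohoata, *The sharp exponent for the minimal distance problem*, arXiv:2607.20422.
13. T. Szőnyi, A. Cossidente, A. Gács, C. Mengyán, A. Siciliano, Z. Weiner, *On large minimal blocking sets in $\mathrm{PG}(2,q)$*, J. Combin. Des. 13 (2005), 25–41.
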